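\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\im}{\operatorname{Im}}

\title{Extremal charged black holes in Weyl conformal gravity\\ beyond spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherically symmetric charged black holes of Weyl conformal gravity have extremal limits only up to a critical dyonic charge $D_g^2=1$, where three horizons merge. We determine what becomes of this threshold when spherical symmetry is dropped, by reducing the field equations on an arbitrary extremal horizon of spherical topology to two equations on a cross-section. With no spatial symmetry assumed, we prove that every nonrotating extremal horizon has $D_g^2\leq1$. For the attractive sign of the coupling, its near-horizon geometry is conformal to AdS$_2\times$S$^2$, dS$_2\times$S$^2$ or, exactly at the critical charge, Mink$_2\times$S$^2$. Every axisymmetric extremal horizon obeys $(3-s)^2[D_g^2-s(2-s)]=27\cJ^2$, where $s$ and $\cJ$ are its dimensionless Wald entropy and angular momentum. Rotating extremal black holes exist at every charge, even with $\cJ=0$. In the Kerr-Newman family of the theory, nested black holes and triple horizons survive up to the sharp bound $D_g^2=3/2$, where four horizons merge. For the opposite sign of the coupling we construct extremal horizons with no continuous spatial symmetry, which Einstein-Maxwell theory forbids.
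\end{abstract}

\section{Introduction}

In general relativity (GR), a black hole of given mass can hold only so much charge and spin. At the limit its horizons merge and its temperature vanishes. Such extremal horizons are very rigid: in Einstein-Maxwell theory, every one of spherical topology belongs to the Kerr-Newman family~\cite{LP,KL,DL,CKL}. The key step is that a rotating extremal horizon must be axisymmetric, and this is now known whenever the Ricci tensor satisfies the null convergence condition~\cite{Colling,KS}.

Weyl conformal gravity (CG)~\cite{Weyl,Bach,MK89} is a fourth-order alternative to GR that is invariant under local rescalings $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$. Coupled to a Maxwell field $\mathcal F_{\mu\nu}$, it has the action
\begin{equation}
I=\int\dd^4x\,\sqrt{-g}\,\left(-\alpha_g\,C_{\lambda\mu\nu\sigma}C^{\lambda\mu\nu\sigma}-\tfrac14\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\right),
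\end{equation}
where $C_{\lambda\mu\nu\sigma}$ is the Weyl tensor. The gravitational field equations are
\begin{equation}\label{eq:bach}
4\,\alpha_g\,W_{\mu\nu}=T_{\mu\nu},\qquad
W_{\mu\nu}=-2\left(\nabla^\lambda\nabla_\lambda L_{\mu\nu}-\nabla^\lambda\nabla_\nu L_{\mu\lambda}+L^{\lambda\sigma}C_{\mu\lambda\nu\sigma}\right),
\end{equation}
with $L_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$. Our signature is $(-,+,+,+)$, and spheres have positive curvature. The null convergence condition is not conformally invariant and does not follow from~\eqref{eq:bach}, so the rigidity theorems of GR are unavailable here.

\subsection{CG's charged black hole metrics}

The static spherically symmetric solution, or CG Reissner-Nordstr\"om (CGRN) metric~\cite{Riegert,MK91}, has $-g_{tt}=1/g_{rr}=B(r)$, where
\begin{equation}\label{eq:CGRN}
B=w+\frac ur+v\,r-\kappa\,r^2,\qquad w^2-3\,u\,v=1-D_g^2,\qquad D_g^2\equiv-\frac{3\,(Q^2+P^2)}{8\,\alpha_g}.
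\end{equation}
Here $Q$ and $P$ are the electric and magnetic charges. Kusano, Yulo Asuncion and Horne~\cite{KYH} classified these spacetimes for the attractive sign $\alpha_g<0$. Their classification turns on the critical charge $D_g^2=1$. Below it there are extremal limits and ``nested'' black holes, with a Cauchy horizon between two event horizons. At it three horizons can merge, and above it none of these structures occurs. They left open the near-horizon geometries, the case $\alpha_g>0$, and the effect of rotation.

The rotating CG Kerr-Newman (CGKN) metric~\cite{MK91,LL} is
\begin{equation}\label{eq:CGKN}
\dd s^2=\Sigma\left(\frac{\dd r^2}{\Delta_r}+\frac{\dd\theta^2}{\Delta_\theta}\right)
+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\left(a\,\dd t-\frac{r^2+a^2}{\Xi}\dd\phi\right)^2
-\frac{\Delta_r}{\Sigma}\left(\dd t-\frac{a\sin^2\theta}{\Xi}\dd\phi\right)^2,
\end{equation}
where $a>0$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\kappa a^2\cos^2\theta$, $\Xi=1+\kappa a^2>0$, and
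\begin{equation}\label{eq:Delta}
\Delta_r=(r^2+a^2)(1-\kappa\,r^2)+u\,r+v\,r^3,\qquad 3\,u\,v=\Xi^2D_g^2 .
\end{equation}
Liu and L\"u~\cite{LL} computed its charges, entropy and near-horizon limit, and a product rule for its horizon entropies appears in~\cite{CLP}. The uncharged spacetimes were classified in~\cite{Yulo}, and extremal curves of the charged de Sitter case were mapped in~\cite{Gartlan,Guan}. The couplings of~\cite{LL,CLP,Guan} correspond to $\alpha_g>0$, for which there is no critical charge. In Einstein-Weyl gravity, Giacchini and Kol\'a\v r~\cite{GK} recently studied vacuum near-horizon geometries by series and numerical methods, assuming all the symmetries of the extremal Kerr throat.

These studies begin from an explicit metric or from a highly symmetric ansatz. They therefore do not decide whether the critical charge belongs to the theory or only to the metric~\eqref{eq:CGRN}. In the present work we answer this by treating all extremal horizons of spherical topology at once. We first fix our terminology (section~\ref{sec:terms}) and derive the horizon equations (section~\ref{sec:eqs}). We then obtain an entropy-charge relation that needs no spatial symmetry (section~\ref{sec:law}), and bring in the angular momentum (section~\ref{sec:J}). In section~\ref{sec:class} we classify the nonrotating and the rigidly rotating horizons, raise the threshold for nested black holes from $1$ to $3/2$, and construct horizons with only discrete symmetry. We conclude in section~\ref{sec:concl}.

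Throughout, all fields are smooth and $\alpha_g$ may have either sign. Thus $D_g^2\geq0$ when $\alpha_g<0$, and $D_g^2\leq0$ when $\alpha_g>0$.

\section{Terminology for classifying extremal horizons}\label{sec:terms}

\subsection{Horizon data}

By an \emph{extremal horizon} we mean a Killing horizon of zero surface gravity whose cross-section $\cS$ is a topological sphere. The Killing vector $\partial_\tau$ is assumed to preserve the Maxwell field. Nothing is assumed about the distant spacetime, so the definition covers every kind of merger between Cauchy, event and cosmological horizons.

In Gaussian null coordinates, the scaling $r\to\epsilon r$, $\tau\to\tau/\epsilon$ with $\epsilon\to0$ gives the \emph{near-horizon geometry}~\cite{KL}
\begin{equation}\label{eq:NH}
\dd s^2=2\,\dd\tau\left(\dd r+r\,h_a\,\dd x^a+\tfrac12\,r^2F\,\dd\tau\right)+\gamma_{ab}\,\dd x^a\dd x^b .
\end{equation}
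The \emph{horizon data} are the metric $\gamma$, the one-form $h$ and the function $F$ on $\cS$. From now on $\nabla$, $*$ and $K$ denote the connection, Hodge star and Gaussian curvature of $\gamma$, and $\omega=*\dd h$.

Multiplying~\eqref{eq:NH} by $\Omega^2(x)$ and taking $\Omega^2r$ as the new radial coordinate gives
\begin{equation}\label{eq:rescale}
\gamma\to\Omega^2\gamma,\qquad h\to h-2\,\dd\ln\Omega,\qquad F\to\Omega^{-2}F .
\end{equation}
By the Hodge decomposition on the sphere, a unique $\Omega$ makes the area $4\pi$ and
\begin{equation}
h=*\dd\mu,\qquad\text{so that}\qquad \omega=\nabla^2\mu ,
\end{equation}
for a function $\mu$ of zero mean. This is the Gauduchon frame of Weyl geometry~\cite{Gauduchon}, and we use it unless we say otherwise. Writing $\av{\cdot}$ for the mean over $\cS$, we define
\begin{equation}\label{eq:defs}
\Psi=K+F-\tfrac32\,\ii\,\omega,\qquad Z=K-2F,\qquad \Phi=\ee^{\ii\mu},\qquad \nu=\av\Phi,\qquad s=\av\Psi .
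\end{equation}
The number $s$ is real because $\av\omega=0$.

\subsection{Types of extremal horizons}

We distinguish three types.
\begin{itemize}
\item A horizon is \emph{nonrotating} if $\dd h=0$, that is, $\mu=0$. This includes all static horizons~\cite{KL}, and involves no symmetry of $\cS$.
\item It is \emph{axisymmetric} if its data are invariant under a circle action, with generator $\partial_\phi$.
\item It is \emph{rigidly rotating} if it is axisymmetric and $h^a\partial_a$ is a nonzero constant multiple of $\partial_\phi$. This includes the ansatz of~\cite{GK}.
\end{itemize}

\section{Horizon equations}\label{sec:eqs}

\subsection{The Bach tensor on the horizon}

Conformal covariance fixes the components $W^\tau{}_\tau$ and $W_{ab}$ at $r=0$ up to a few constants. In an arbitrary frame, these components are universal polynomials in $h$, $F$, $K$ and their covariant derivatives, contracted with $\gamma$. They have dimension four, if $\nabla$ and $h$ count one while $F$ and $K$ count two. Under~\eqref{eq:rescale} they acquire the factors $\Omega^{-4}$ and $\Omega^{-2}$ respectively.

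The scalars $k=K-\frac12\nabla^ah_a$, $\omega$ and $F$ each acquire the factor $\Omega^{-2}$, and $h$ defines a conformally covariant Weyl derivative $\cD$. Let $z$ be a complex coordinate with $\gamma=\rho\,|\dd z|^2$. On such a scalar $U$,
\begin{equation}\label{eq:D}
\cD_{\bar z}\cD_{\bar z}U=\rho\,(\partial_{\bar z}-2h_{\bar z})\left[\rho^{-1}(\partial_{\bar z}-h_{\bar z})U\right],\qquad
\cD^2U=(\nabla^a-h^a)(\nabla_a-h_a)U .
\end{equation}
Our polynomials can be rewritten in two sets of variables. The first consists of $k$, $\omega$, $F$ and their $\cD$-derivatives. The second consists of $h$ and its totally symmetrised derivatives. At any chosen point, a rescaling with $\Omega=1$ there makes the second set vanish, while changing neither $W$ nor the first set. The second set can therefore be dropped.

Since $\omega$ is odd under a reversal of orientation, $W^\tau{}_\tau$ is then a combination of $\cD^2k$, $\cD^2F$, $k^2$, $kF$, $F^2$ and $\omega^2$. Likewise $W_{\bar z\bar z}$ is $\cD_{\bar z}\cD_{\bar z}$ of a real combination of $k$, $F$ and $\ii\omega$. Two examples determine all the coefficients.

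First take $h=0$, with $F$ any constant and $\gamma$ arbitrary. Then~\eqref{eq:NH} is the product of $\gamma$ with a two-dimensional metric $g_2$ of curvature $F$ (compare~\cite{DS}). Here $L=\frac16(2F-K)\,g_2+\frac16(2K-F)\,\gamma$. The Weyl tensor has sectional value $\frac13(K+F)$ on each factor and $-\frac16(K+F)$ on mixed planes. Substitution in~\eqref{eq:bach} gives $3W^\tau{}_\tau=\nabla^2K+K^2-F^2$ and $W_{\bar z\bar z}=\frac23\nabla_{\bar z}\nabla_{\bar z}K$. Hence, in general,
\begin{align}
\tfrac32\,W_{\bar z\bar z}&=\cD_{\bar z}\cD_{\bar z}\,(k+a_1F+\ii\,a_2\,\omega),\label{eq:W1}\\
3\,W^\tau{}_\tau&=\cD^2(k+a_3F)+k^2-F^2+a_4\,\omega^2 .\label{eq:W2}
\end{align}

Next consider data of the form
\begin{equation}\label{eq:Hform}
\gamma=\frac{\dd\mu^2}{H(\mu)}+H(\mu)\,\dd\psi^2,\qquad h=H\,\dd\psi ,
\end{equation}
for which $k=-H''/2$ and $\omega=H'$. On functions of $\mu$, the first operator in~\eqref{eq:D} is proportional to $(\partial_\mu-2\ii)(\partial_\mu-\ii)$, and $\cD^2U=(HU')'+HU$. The extremal Kerr throat~\cite{BH} is conformal to this form, with $\tan(\mu/2)=\cos\theta$, $H=1+2\cos\mu+\cos2\mu$ and $F=H-1$. Thus
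\begin{equation}
k=\cos\mu+2\cos2\mu,\qquad F=2\cos\mu+\cos2\mu,\qquad \omega=-2\sin\mu-2\sin2\mu .
\end{equation}
The throat is Ricci-flat, so its Bach tensor vanishes. In~\eqref{eq:W1} the coefficients of $\ee^{-\ii\mu}$ and $\ee^{-2\ii\mu}$ give $\frac12+a_1+a_2=0$ and $1+\frac12a_1+a_2=0$. At $\mu=0$, \eqref{eq:W2} gives $-24-12a_3=0$. At $\mu=\pi/2$ it then gives $-6+3+4a_4=0$. Therefore
\begin{equation}
a_1=1,\qquad a_2=-\tfrac32,\qquad a_3=-2,\qquad a_4=\tfrac34 .
\end{equation}
As a check, for arbitrary $H$ and $F=H-1$, \eqref{eq:W1} is proportional to $H''''+5H''+4H-4$. This agrees with the component $\mathcal B_1$ in equation~(12) of~\cite{GK} at $n=1/2$.

The same argument at dimension two shows that the sectional value of the Weyl tensor on the plane normal to $\cS$ is always $\frac13(k+F)$. Wald's entropy~\cite{IW} is accordingly $-\frac{64}{3}\pi^2\alpha_g\,s$, and we call $s$ the dimensionless entropy.

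\subsection{The Maxwell field and the reduced equations}

Because the metric has a near-horizon limit, so does $W_{\mu\nu}$. This forces $W_{\tau\tau}=0$ on the horizon. Then $T_{\tau\tau}=\gamma^{ab}\mathcal F_{\tau a}\mathcal F_{\tau b}$ vanishes there, and the Maxwell field also has a limit. Being closed, this limit is
\begin{equation}
\mathcal F=\dd(r\,\cE\,\dd\tau)+\cB\,\varepsilon
=\cE\,(\dd r+r\,h)\wedge\dd\tau+r\,\cD\cE\wedge\dd\tau+\cB\,\varepsilon .
\end{equation}
Here $\varepsilon$ is the area form, $\cD\cE=\dd\cE-\cE h$, and the charges are $Q=\av\cE$ and $P=\av\cB$.

The dual of $\mathcal F$ is closed too, so it has the same form with $(\cE,\cB)\to\pm(\cB,-\cE)$. Comparing the middle terms gives $\cD\cB=\pm*\cD\cE$. Since $h_{\bar z}=\ii\,\partial_{\bar z}\mu$, this says that $(\cE\pm\ii\cB)/\Phi$ is holomorphic on $\cS$, and hence constant. It follows that
\begin{equation}\label{eq:eta}
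\eta\equiv-\frac{3\,(\cE^2+\cB^2)}{8\,\alpha_g}\quad\text{is constant},\qquad D_g^2=\eta\,|\nu|^2 .
\end{equation}

On the horizon $T_{\bar z\bar z}=0$ and $T^\tau{}_\tau=-\frac12(\cE^2+\cB^2)$. With $f=\Psi/\Phi$, the field equations~\eqref{eq:bach} thus give
\begin{gather}
\partial_{\bar z}\left[(\rho\,\Phi)^{-1}\partial_{\bar z}f\right]=0,\label{eq:H1}\\
\cD^2Z+K^2-F^2+\tfrac34\,\omega^2=\eta .\label{eq:H2}
\end{gather}

Conversely, given this Maxwell field, \eqref{eq:H1} and~\eqref{eq:H2} imply all of~\eqref{eq:bach} for the metric~\eqref{eq:NH}. Indeed, $4\alpha_gW-T$ is smooth, traceless, and invariant under both $\partial_\tau$ and the scaling. The two equations therefore reduce it to $2r\,M_a\,\dd x^a\dd\tau+r^2M\,\dd\tau^2$, with $M_a$ and $M$ defined on $\cS$. Its divergence must vanish. The $a$-component of the divergence is $M_a$, and once $M_a=0$ the $\tau$-component is $2rM$.

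\section{Entropy and charge without symmetry}\label{sec:law}

Equation~\eqref{eq:H1} says that
\begin{equation}\label{eq:Y}
\partial_{\bar z}f=\tfrac12\,\rho\,\Phi\,Y
\end{equation}
defines a holomorphic vector field $Y\partial_z$ on $\cS$. This resembles Calabi's condition for extremal K\"ahler metrics~\cite{Calabi}, whose link to the Riemannian Bach-Maxwell equations is known~\cite{Koca}, except that our area element $\rho\Phi$ is complex. In a stereographic coordinate $Y=y_0+y_1z+y_2z^2$, and $\disc Y=y_1^2-4y_0y_2$ is independent of the coordinate chosen. We define the \emph{spin invariant}
\begin{equation}
j^2\equiv-\tfrac13\,\nu^4\disc Y .
\end{equation}
As with $D_g^2$, the notation does not presume a sign.

We need two integral identities, which are complex versions of those of Duistermaat and Heckman~\cite{DH} and of Kazdan and Warner~\cite{KW}. Put
\begin{equation}
K_{\rm c}=K-\tfrac12\,\ii\,\omega=-2\rho^{-1}\partial_z\partial_{\bar z}\ln(\rho\,\Phi).
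\end{equation}
For any holomorphic vector field $Y\partial_z$ and any solution $f$ of~\eqref{eq:Y}, we claim that
\begin{equation}\label{eq:loc}
\nu\,\av{f^2\Phi}=\av{f\Phi}^2+\tfrac13\,\nu^4\disc Y,\qquad \nu\,\av{fK_{\rm c}}=\av{f\Phi}.
\end{equation}

Suppose first that the field has two distinct zeros, and choose $z$ so that $Y=c\,z$ and $\disc Y=c^2$. If $U$ and $V$ are smooth on $\cS$, the Cauchy-Pompeiu formula gives
\begin{equation}\label{eq:CP}
\partial_{\bar z}U=\tfrac12\,\rho\,Y\,V\quad\Longrightarrow\quad \av V=\frac{U(\infty)-U(0)}{2c}.
\end{equation}
Let $m=\frac12[f(\infty)+f(0)]$. Taking $U=f$, $f^2/2$ and $f^3/3$ in turn, we find
\begin{equation}
f(\infty)-f(0)=2\,c\,\nu,\qquad \av{f\Phi}=\nu\,m,\qquad \av{f^2\Phi}=\nu\left(m^2+\tfrac13\,c^2\nu^2\right),
\end{equation}
which proves the first identity.

For the second, consider the divergence $\chi=(\rho\Phi)^{-1}\partial_z(\rho\Phi Y)$. It is smooth on $\cS$, with $\chi(0)=c$, $\chi(\infty)=-c$ and $\partial_{\bar z}\chi=-\frac12\rho YK_{\rm c}$. Moreover $\Phi\chi=\frac12\nabla^2f$ has zero mean. Taking $U=f\chi$ and $V=\Phi\chi-fK_{\rm c}$ in~\eqref{eq:CP} gives $\av{fK_{\rm c}}=m$, as required.

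Finally, on the sphere~\eqref{eq:Y} is solvable for every $Y$, and $f$ is linear in $Y$ up to an additive constant. Both identities are thus polynomial in $y_0$, $y_1$, $y_2$ and that constant, so they extend by continuity to $\disc Y=0$.

We now divide~\eqref{eq:H2} by $\Phi$ and take the mean. Since $\nabla^ah_a=0$, $h^a\nabla_a\mu=0$ and $|h|=|\dd\mu|$, integration by parts gives $\av{\Phi^{-1}\cD^2Z}=-\ii\av{\Phi^{-1}\omega Z}$. Also, directly from~\eqref{eq:defs},
\begin{equation}\label{eq:alg}
K^2-F^2+\tfrac34\,\omega^2-\ii\,\omega Z=\Psi\,(2K_{\rm c}-\Psi).
\end{equation}
Hence $2\av{fK_{\rm c}}-\av{f^2\Phi}=\eta\,\bar\nu$. We multiply by $\nu$ and use~\eqref{eq:eta}, \eqref{eq:loc} and $\av{f\Phi}=s$. The result is that \emph{every extremal horizon satisfies}
\begin{equation}\label{eq:law}
\boxed{\;D_g^2=s\,(2-s)+j^2=1-(s-1)^2+j^2.\;}
\end{equation}

In particular $j^2$ is real, and $D_g^2>1$ requires $j^2>0$. In that case $\nu^2Y=\ii\sqrt3\,j\,z$ in a suitable coordinate, and this field generates conformal rotations of $\cS$. Every supercritical horizon therefore has a distinguished axis. If instead the data admit rotations, even of finite order, about two different axes, then no nonzero holomorphic field is invariant. In that case $Y=0$ and $D_g^2\leq1$.

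\section{Angular momentum of axisymmetric horizons}\label{sec:J}

For an axisymmetric horizon we may write
\begin{equation}
\gamma=\frac{\dd x^2}{N(x)}+N(x)\,\dd\phi^2,\qquad h=n(x)\,\dd\phi,\qquad n=N\mu',\qquad -1\leq x\leq1 .
\end{equation}
Smoothness requires $N(\pm1)=n(\pm1)=0$ and $N'(\pm1)=\mp2$. We have $K=-N''/2$ and $\omega=n'$.

Define $G(x)$ by $G'=\Phi$ and $G(\pm1)=\pm\nu$. The solution of~\eqref{eq:H1} is then $f=f_0+f_1G$, with constants $f_0$ and $f_1$. In the coordinate $z=\exp(\int\dd x/N+\ii\phi)$ we have $Y=f_1z$, so that
\begin{equation}\label{eq:delta}
s=f_0\,\nu,\qquad j^2=-\tfrac13\,\delta^2,\qquad \delta\equiv f_1\,\nu^2 .
\end{equation}
By~\eqref{eq:alg}, equation~\eqref{eq:H2} divided by $\Phi$ reads
\begin{equation}
\left[N\Phi^{-2}(\Phi Z)'\right]'-f\,(N'+\ii n)'-f^2G'=\eta\,\bar G' .
\end{equation}
We multiply by $G$ and integrate over $[-1,1]$. After integration by parts, the three terms on the left give, in order,
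\begin{equation}\label{eq:three}
\int Z\,(N'-\ii n)\,\dd x,\qquad 4\,\delta+2\int\Psi\,(N'+\ii n)\,\dd x,\qquad -\tfrac43\,s\,\delta .
\end{equation}
For the second term we used $(Gf)'=2\Psi-f_0\Phi$ and $\Phi\,(N'+\ii n)=(N\Phi)'$.

Now insert $Z=K-2F$ and $\Psi=K+F-\frac32\ii n'$. The boundary conditions give $\int KN'\dd x=\int nn'\dd x=0$ and $\int n'N'\dd x=2\int Kn\,\dd x$. The two integrals in~\eqref{eq:three} therefore sum to $-\ii\int(5K-4F)\,n\,\dd x$. On the right-hand side, $\int G\bar G'\dd x$ is purely imaginary because $|G(1)|=|G(-1)|$. We arrive at
\begin{equation}\label{eq:Jid}
(3-s)\,\delta=9\,\ii\,\cJ,\qquad
\cJ\equiv\frac1{12}\int_{-1}^1\left[(5K-4F)\,n+\eta\,\im(G\bar G')\right]\dd x .
\end{equation}
Squaring and using~\eqref{eq:law} and~\eqref{eq:delta}, we conclude that \emph{every axisymmetric extremal horizon satisfies}
\begin{equation}\label{eq:quartic}
\boxed{\;(3-s)^2\left[D_g^2-s\,(2-s)\right]=27\,\cJ^2.\;}
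\end{equation}
Given $D_g^2$ and $\cJ$, the entropy can thus take at most four values. If $\cJ=0$, then either $s=1\pm(1-D_g^2)^{1/2}$ with $D_g^2\leq1$, or $s=3$.

The quantity $\cJ$ is the angular momentum, meaning a fixed numerical multiple of the Noether charge~\cite{IW} of $\partial_\phi$ divided by $\alpha_g$. To see this, note that the gravitational part of that charge is the integral of a universal polynomial of dimension three, linear in $\partial_\phi$. The reflection $\phi\to-\phi$ reverses $\partial_\phi$ and $h$ but preserves $\gamma$ and $F$, so only terms odd in $h$ contribute. Any derivatives can be moved on to the Killing vector, whose second derivative is proportional to $K$. The Maxwell part is proportional to $\int\cE A_\phi\,\dd x$, in the gauge where the potential $A_\phi$ takes opposite values at the poles. Since $\cE\pm\ii\cB$ is a constant multiple of $G'$, the whole charge has the form
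\begin{equation}\label{eq:Noether}
\alpha_g\int_{-1}^1\left[(c_1K+c_2F+c_3|h|^2)\,n+c_4\,\eta\,\im(G\bar G')\right]\dd x ,
\end{equation}
with universal constants $c_i$. We show in section~\ref{sec:rigid} that they are proportional to those in~\eqref{eq:Jid}.

\section{Classification of extremal horizons}\label{sec:class}

\subsection{Nonrotating horizons}\label{sec:nonrot}

Let $\mu=0$. Then $f=K+F$ is real, and~\eqref{eq:H1} says that its trace-free Hessian vanishes.

Suppose that $f$ is not constant. Then $*\dd f$ is a nonzero Killing field on a sphere, so it generates a circle action. This action preserves $F=f-K$, and the horizon is axisymmetric. Here $n=0$ and $G=x$, so $\cJ=0$, while $\delta=f_1$ is real and nonzero. Equation~\eqref{eq:Jid} forces $s=3$, and~\eqref{eq:law} gives $D_g^2=-3-\delta^2/3<-3$.

Otherwise $f=s$ and $j^2=0$, so that $D_g^2=s(2-s)\leq1$. With $F=s-K$, equation~\eqref{eq:H2} becomes
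\begin{equation}\label{eq:K}
\nabla^2K+\lambda\,(K-1)=0,\qquad \lambda=\tfrac23\,s .
\end{equation}
Assume $D_g^2>-3$, so that $s<3$ and $\lambda<2$. If $\lambda=0$, then $K$ is harmonic and equals $1$ by the Gauss-Bonnet theorem. If $\lambda\neq0$, we use a weighted integration by parts in the manner of Obata~\cite{Obata}. Put $y=(1-K)/\lambda$, so that $\nabla^2y=K-1=-\lambda y$. Let $\Pi_{ab}$ be the trace-free part of $\nabla_a\nabla_by-\nabla_ay\,\nabla_by$. Commuting derivatives,
\begin{equation}
\nabla^a\Pi_{ab}=\tfrac12\nabla_b\nabla^2y+(K-\nabla^2y)\,\nabla_by=\left(1-\tfrac12\lambda\right)\nabla_by .
\end{equation}
Contracting with $\ee^{-y}\nabla^by$ and integrating gives
\begin{equation}
\av{\ee^{-y}\,\Pi_{ab}\Pi^{ab}}+\left(1-\tfrac12\lambda\right)\av{\ee^{-y}\,|\dd y|^2}=0 .
\end{equation}
Both terms are nonnegative, so $y$ is constant and again $K=1$. Thus $\gamma$ is round and $F=s-1$.

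We have proved the following. \emph{Every nonrotating extremal horizon has $D_g^2\leq1$. If $D_g^2>-3$, and in particular whenever $\alpha_g<0$, its near-horizon geometry is conformal to}
\begin{equation}\label{eq:product}
\dd s^2=2\,\dd\tau\,\dd r\pm\sqrt{1-D_g^2}\;r^2\,\dd\tau^2+\dd\theta^2+\sin^2\theta\,\dd\phi^2 .
\end{equation}

The upper sign gives dS$_2\times$S$^2$ and the lower sign AdS$_2\times$S$^2$. Both occur in the CGRN metric. Indeed, $B/r^2$ is a cubic in $1/r$, and at a double root $F$ is $-\frac12$ times its second derivative, namely $\pm(w^2-3uv)^{1/2}$. At the critical charge the geometry is always Mink$_2\times$S$^2$. This includes the merger of a Cauchy horizon with two event horizons, for which a different geometry was anticipated in~\cite{KYH}.

\subsection{Rigidly rotating horizons}\label{sec:rigid}

Here $\mu=\mu_0x$, and we may orient $\phi$ so that $\mu_0>0$. The data take the form~\eqref{eq:Hform}, with $H=\mu_0^2N$ and $\psi=\phi/\mu_0$. Equation~\eqref{eq:H1} makes $\Psi$ a complex combination of $\ee^{\ii\mu}$ and $\ee^{2\ii\mu}$. Its imaginary part is $-\frac32H'$, so $H$ is a trigonometric polynomial of degree at most two. Its real part then gives $F=H-H_0$, where $H_0$ is the constant Fourier coefficient of $H$.

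Now $H>0$ on $(-\mu_0,\mu_0)$, with $H(\pm\mu_0)=0$ and $H'(\pm\mu_0)=\mp2\mu_0$. Periodicity therefore forces $\mu_0<\pi$. The odd part of $H$ has a double zero at $\mu_0$. The Wronskian of $\sin\mu$ and $\sin2\mu$ is $-2\sin^3\mu$, which is nonzero there, so the odd part vanishes. Hence
\begin{equation}\label{eq:Hsol}
H=\frac{2\mu_0}{\sin\mu_0}\,(\cos\mu-\cos\mu_0)(b_0+b_1\cos\mu),\qquad b_0+b_1\cos\mu_0=1,\qquad b_0+b_1>0 .
\end{equation}
We have $\nu=\sin\mu_0/\mu_0$, $G=(\ee^{\ii\mu}-\cos\mu_0)/(\ii\mu_0)$ and $f=3(b_0+\ii\,b_1\mu_0G)/\nu$. Equations~\eqref{eq:delta} and~\eqref{eq:Jid} give
\begin{equation}\label{eq:inv}
s=3\,b_0,\qquad j^2=3\,b_1^2\sin^2\mu_0,\qquad \cJ=b_1^2\sin\mu_0\cos\mu_0 .
\end{equation}
Every pair with $s$ real and $j^2>0$ occurs. We simply solve $b_1\cos\mu_0=1-s/3$ and $b_1\sin\mu_0=|j|/\sqrt3$ with $b_1>0$, for which $b_0+b_1>0$ is automatic.

All these horizons belong to CGKN spacetimes. Choose $r_0>0$, and put $t_0=a/r_0$ and $\zeta=\kappa r_0^2$. Then $r_0$ is a double root of~\eqref{eq:Delta} precisely when
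\begin{equation}\label{eq:uv}
u=-\frac{r_0}{2}\,(1+3t_0^2+\zeta-\zeta t_0^2),\qquad v=\frac{t_0^2-1+3\zeta+\zeta t_0^2}{2\,r_0}.
\end{equation}
The near-horizon limit of~\eqref{eq:CGKN}, found in~\cite{LL}, is $\Sigma_0=r_0^2+a^2\cos^2\theta$ times
\begin{equation}\label{eq:NHKN}
2\,\dd\tau\,\dd r-\tfrac12\Delta_r''(r_0)\,r^2\dd\tau^2+\frac{\dd\theta^2}{\Delta_\theta}
+\frac{\Delta_\theta\sin^2\theta}{\Sigma_0^2}\left(\frac{r_0^2+a^2}{\Xi}\,\dd\phi+2\,a\,r_0\,r\,\dd\tau\right)^2 .
\end{equation}
Setting $t=\tan(\mu/2)=t_0\cos\theta$ brings this to the form~\eqref{eq:Hform}, with $H=4(t_0^2-t^2)(1+\zeta t^2)/(1+t^2)^2$. Up to a constant rescaling this is~\eqref{eq:Hsol}, with
\begin{equation}\label{eq:dict}
\tan\frac{\mu_0}{2}=t_0,\qquad b_0=\frac{(1+\zeta)(1+t_0^2)}{2\,\Xi},\qquad b_1=\frac{(1-\zeta)(1+t_0^2)}{2\,\Xi}.
\end{equation}
The condition $b_0+b_1>0$ is exactly $\Xi>0$. Thus \emph{the rigidly rotating near-horizon geometries are, up to conformal rescaling, exactly those of the extremal CGKN metrics}.

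From~\eqref{eq:inv}, \eqref{eq:uv} and~\eqref{eq:dict},
\begin{equation}
\cJ=\frac{t_0\,(1-t_0^2)(1-\zeta)^2}{2\,\Xi^2}=-\frac{a\,(v+\kappa u)}{\Xi^2}.
\end{equation}
Apart from a constant proportional to the coupling, this is the Noether charge in equation~(39) of~\cite{LL}. The difference between the two, suitably normalised, is therefore an expression of the form~\eqref{eq:Noether} that vanishes on the CGKN family. To first order in $\mu_0$ it is proportional to $c_1+c_2(s-1)-c_4\,s(2-s)$, with $s$ ranging over an interval. So $c_1$, $c_2$ and $c_4$ vanish for the difference, and then so does $c_3$. This completes the identification of $\cJ$ for all axisymmetric horizons.

Rotation removes the critical charge altogether. For example, $t_0=1$ gives
\begin{equation}\label{eq:J0}
\Delta_r=(r-a)^2(1-\kappa\,r^2),\qquad s=3,\qquad \cJ=0,\qquad D_g^2=-\frac{12\,\kappa a^2}{(1+\kappa a^2)^2}.
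\end{equation}
For $-1<\kappa a^2<0$ these are extremal black holes, with $\Delta_r>0$ throughout the exterior, and $D_g^2$ takes every positive value. They rotate, but the gravitational and Maxwell parts of $\cJ$ cancel on the horizon. By~\eqref{eq:quartic}, any axisymmetric extremal horizon with $\cJ=0$ and $D_g^2>1$ has this same entropy.

\subsection{Triple limits and nested black holes}

By~\eqref{eq:NHKN}, at least three CGKN horizons coincide exactly when $F=H$. This means $H_0=0$, or $b_1=2b_0\cos\mu_0$. Multiplying by $b_1$ gives $b_1^2=2b_0(1-b_0)$, and so $j^2=(3-s)(s-1)$. The triple limits therefore form the curve
\begin{equation}\label{eq:triple}
D_g^2=\tfrac32-2\left(s-\tfrac32\right)^2,\qquad 27\,\cJ^2=(3-s)^3(s-1),\qquad 1<s\leq3 .
\end{equation}
The triple limit of~\cite{KYH} is the endpoint $s\to1$. As rotation is turned on, the critical charge grows as $D_g^2\simeq1+\frac{27}{4}\cJ^2$. It reaches its maximum of $3/2$ at $|\cJ|=1/4$.

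The same bound controls the nonextremal spacetimes. Suppose that $\Delta_r$ has at least three real roots, counted with multiplicity. If $\kappa=0$, then $\Delta_r'=3vr^2+2r+u$ has real roots, and so $D_g^2=3uv\leq1$. If $\kappa\neq0$, all four roots $r_i$ are real. Their elementary symmetric polynomials $e_1,\dots,e_4$ satisfy
\begin{equation}\label{eq:Vieta}
v=\kappa\,e_1,\qquad 1-\kappa a^2=-\kappa\,e_2,\qquad u=\kappa\,e_3,\qquad a^2=-\kappa\,e_4 .
\end{equation}
Hence $\Xi^2=\kappa^2(e_2^2-4e_4)$ and $D_g^2=3e_1e_3/(e_2^2-4e_4)$. Using $e_2^2-2e_1e_3+2e_4=\sum_{i<l}r_i^2r_l^2$, we obtain
\begin{equation}\label{eq:sos}
\frac32-D_g^2=\frac{3\,\kappa^2}{2\,\Xi^2}\left[(r_1r_2-r_3r_4)^2+(r_1r_3-r_2r_4)^2+(r_1r_4-r_2r_3)^2\right]\geq0 .
\end{equation}
No root is zero, so equality requires all the $|r_i|$ to agree, with an even number of negative roots. Two roots of each sign would give $\Xi=0$. Equality thus holds only at a quadruple root.

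Conversely, any four positive numbers are the horizon radii of a CGKN metric. By~\eqref{eq:Vieta} we need only solve $e_4\kappa^2+e_2\kappa+1=0$. Since $e_2^2\geq36\,e_4$, there are two distinct negative solutions, with product $1/e_4$. The one of smaller modulus gives $a^2>0$ and $\Xi=1-\kappa^2e_4>0$. On the connected set $0<r_1<r_2<r_3<r_4$, the function $D_g^2$ tends to $3/2$ as the roots coalesce, and to $0$ as $r_1,r_2\to0$.

We conclude that \emph{a CGKN spacetime with three or more horizons, counted with multiplicity, has $D_g^2\leq3/2$, with equality exactly when four horizons coincide. Nested black holes with four distinct horizons exist for every $0<D_g^2<3/2$.} In the terminology of~\cite{KYH}, these horizons are of Cauchy, event, Cauchy and event type as $r$ increases.

\subsection{Horizons without continuous symmetry}

Some lower bound on $D_g^2$ is needed for~\eqref{eq:product}. Take $h=0$, $F=s-K$ and $\gamma=\ee^{2\sigma}\gamma_0$, where $\gamma_0$ is the unit round metric, with Laplacian $\nabla_0^2$. Then~\eqref{eq:H1} holds, and~\eqref{eq:K} becomes
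\begin{equation}
\mathcal N(\sigma,\lambda)\equiv\nabla_0^2\left[\ee^{-2\sigma}(1-\nabla_0^2\sigma)\right]+\lambda\left(1-\nabla_0^2\sigma-\ee^{2\sigma}\right)=0 .
\end{equation}
For $\lambda\neq0$, integrating this equation shows that the area is $4\pi$.

We use the theorem of Crandall and Rabinowitz~\cite{CR}. Let $\mathcal N$ be a smooth map of Banach spaces with $\mathcal N(0,\lambda)=0$. Suppose that at $(0,\lambda_0)$ the derivative $\mathcal N_\sigma$ has a one-dimensional kernel spanned by $\sigma_0$, and a range of codimension one that does not contain $\mathcal N_{\sigma\lambda}\sigma_0$. Then there is a curve of zeros with $\sigma=\epsilon\sigma_0+o(\epsilon)$ and $\lambda\to\lambda_0$ as $\epsilon\to0$.

We regard $\mathcal N$ as a map from $C^{4,1/2}$ to $C^{0,1/2}$ functions invariant under the symmetry group of a regular tetrahedron. At $\sigma=0$,
\begin{equation}
\mathcal N_\sigma=-(\nabla_0^2+2)(\nabla_0^2+\lambda),
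\end{equation}
which is elliptic and self-adjoint. There is no invariant spherical harmonic of degree one. Up to scale there is exactly one of degree three, the product $\sigma_0=x_1x_2x_3$ of the Cartesian coordinates. At $\lambda_0=12$ the kernel is therefore spanned by $\sigma_0$, the range is its orthogonal complement, and $\mathcal N_{\sigma\lambda}\sigma_0=10\,\sigma_0$. The theorem applies, and the solutions are smooth by elliptic regularity.

Along this curve $s\to18$ and $\eta=D_g^2=s(2-s)\to-288$. For $\alpha_g>0$ a constant $\cE$ supplies this value of $\eta$, and by section~\ref{sec:eqs} all the field equations hold.

The isometry group of $\gamma$ is a compact group of conformal maps containing the tetrahedral group, so it lies in O(3). The tetrahedral group acts irreducibly on $\mathfrak{so}(3)$, so a single Killing field would make $\sigma$ constant. That is false for small $\epsilon\neq0$. Since the Gauduchon frame is unique, the data have no continuous symmetry in any other frame either. Hence \emph{for $\alpha_g>0$ there are extremal horizons of spherical topology whose data have no continuous symmetry}.

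Table~\ref{tab:summary} collects the results of this section.

\begin{table}[ht]
\centering
\begin{tabular}{lcll}
\hline
Type & $\alpha_g$ & Charge & Geometry\\
\hline
Nonrotating & $-$ & $0\leq D_g^2<1$ & AdS$_2\times$S$^2$ or dS$_2\times$S$^2$\\
Nonrotating & $-$ & $D_g^2=1$ & Mink$_2\times$S$^2$\\
Nonrotating & $-$ & $D_g^2>1$ & none exist\\
Nonrotating & $+$ & $-3<D_g^2\leq0$ & AdS$_2\times$S$^2$ or dS$_2\times$S$^2$\\
Nonrotating & $+$ & some $D_g^2\approx-288$ & tetrahedral examples\\
Rigidly rotating & $\pm$ & any & extremal CGKN\\
CGKN, triple limit & $-$ & $0\leq D_g^2\leq3/2$ & curve~\eqref{eq:triple}\\
CGKN, quadruple limit & $-$ & $D_g^2=3/2$ & $s=3/2$, $|\cJ|=1/4$\\
\hline
\end{tabular}
\caption{Extremal horizons of spherical topology in CG. Near-horizon geometries are given up to conformal rescaling.}
\label{tab:summary}
\end{table}

\section{Conclusions and further perspectives}\label{sec:concl}

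We have shown that the critical charge $D_g^2=1$, found in~\cite{KYH} for the spherically symmetric metric, bounds every nonrotating extremal horizon of spherical topology in conformal gravity. For attractive coupling, spherical symmetry of the near-horizon geometry is a consequence of the field equations. The bound comes from the relation~\eqref{eq:law}, which holds with no spatial symmetry. With axisymmetry, that relation becomes the equation~\eqref{eq:quartic} for the entropy in terms of charge and angular momentum. Rotation allows extremal black holes at every charge, and in the Kerr-Newman family it moves the threshold for nested black holes and triple limits to exactly $3/2$.

Three questions remain open. First, we have not proved that every rotating extremal horizon with $\alpha_g<0$ is rigidly rotating. Our relations do not need this, but it would complete the classification, and the field $\nu^2Y$ is a natural candidate for the axial symmetry. The tetrahedral examples show that a general rigidity theorem would have to use the sign of the coupling.

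Second, those examples are exact near-horizon solutions, and we do not know whether they extend to black holes with an asymptotic region.

Finally, in the static metric $D_g^2=1$ is also the charge at which the two photon spheres merge. We have not studied photon orbits, and it would be useful to know how the photon region of the rotating metric changes across the curve~\eqref{eq:triple}.

\begin{thebibliography}{99}
\bibitem{LP} Lewandowski J and Paw\l owski T 2003 \emph{Class. Quantum Grav.} \textbf{20} 587
\bibitem{KL} Kunduri H K and Lucietti J 2013 \emph{Living Rev. Relativ.} \textbf{16} 8
\bibitem{DL} Dunajski M and Lucietti J 2023 Intrinsic rigidity of extremal horizons, arXiv:2306.17512
\bibitem{CKL} Colling A, Katona D and Lucietti J 2024 Rigidity of the extremal Kerr-Newman horizon, arXiv:2406.07128
\bibitem{Colling} Colling A 2025 Symmetries of extremal horizons, arXiv:2512.10200
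\bibitem{KS} Kami\'nski W and Szereszewski A 2026 Geometric origin of intrinsic rigidity for extremal horizons, arXiv:2608.30759
\bibitem{Weyl} Weyl H 1918 \emph{Math. Z.} \textbf{2} 384
\bibitem{Bach} Bach R 1921 \emph{Math. Z.} \textbf{9} 110
\bibitem{MK89} Mannheim P D and Kazanas D 1989 \emph{Astrophys. J.} \textbf{342} 635
\bibitem{Riegert} Riegert R J 1984 \emph{Phys. Rev. Lett.} \textbf{53} 315
\bibitem{MK91} Mannheim P D and Kazanas D 1991 \emph{Phys. Rev. D} \textbf{44} 417
\bibitem{KYH} Kusano R, Yulo Asuncion M and Horne K 2025 Charged black holes in Weyl conformal gravity, arXiv:2510.05701
\bibitem{LL} Liu H-S and L\"u H 2012 Charged rotating AdS black hole and its thermodynamics in conformal gravity, arXiv:1212.6264
\bibitem{CLP} Cveti\v c M, L\"u H and Pope C N 2013 Entropy-product rules for charged rotating black holes, arXiv:1306.4522
\bibitem{Yulo} Yulo Asuncion M, Horne K, Kusano R and Dominik M 2025 Structure of Kerr black hole spacetimes in Weyl conformal gravity
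\bibitem{Gartlan} Gartlan O, March J, Rodriguez L, Rodriguez S and Shen Y 2026 arXiv:2604.04352
\bibitem{Guan} Guan Z, McMillin C, Gartlan O, Horner W, Rodriguez L and Rodriguez S 2026 arXiv:2610.36562
\bibitem{GK} Giacchini B L and Kol\'a\v r I 2026 Rotating near-horizon extreme geometries in quadratic gravity, arXiv:2608.09847
\bibitem{Gauduchon} Gauduchon P 1984 \emph{Math. Ann.} \textbf{267} 495
\bibitem{DS} Dzhunushaliev V and Schmidt H-J 1999 New vacuum solutions of conformal Weyl gravity, arXiv:gr-qc/9908049
\bibitem{BH} Bardeen J M and Horowitz G T 1999 \emph{Phys. Rev. D} \textbf{60} 104030
\bibitem{IW} Iyer V and Wald R M 1994 \emph{Phys. Rev. D} \textbf{50} 846
\bibitem{Calabi} Calabi E 1982 Extremal K\"ahler metrics, in \emph{Seminar on Differential Geometry} (Princeton University Press) p 259
\bibitem{Koca} Koca C 2011 Extremal K\"ahler metrics and Bach-Merkulov equations, arXiv:1112.4177
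\bibitem{DH} Duistermaat J J and Heckman G J 1982 \emph{Invent. Math.} \textbf{69} 259
\bibitem{KW} Kazdan J L and Warner F W 1974 \emph{Ann. Math.} \textbf{99} 14
\bibitem{Obata} Obata M 1971 \emph{J. Differential Geom.} \textbf{6} 247
\bibitem{CR} Crandall M G and Rabinowitz P H 1971 \emph{J. Funct. Anal.} \textbf{8} 321
\end{thebibliography}

\end{document}
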